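\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\LL{{\cal L}}
\def\wh{\widehat}
\def\supp{{\rm supp}\,}
\def\diam{{\rm diam}}

\title{\Large\bf A Short Proof of Intrinsic Ultracontractivity\\
for Non-symmetric L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Song proved that a large class of non-symmetric L\'evy
processes, killed on leaving a bounded open set $D$, are
intrinsically ultracontractive, and that their transition densities
are comparable to the product of the two ground states.

We give a short proof of this theorem. It rests on applying Dynkin's
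formula to one smooth function with compact support in $D$, and it
yields the upper and lower bounds together. The only condition needed
on the L\'evy measure is that the process and its dual can jump into
$D$ from each boundary point. This is weaker than the conditions of
Kim and Song and than the later ones of Chen and Wang.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process on $\R^d$, and let $p^D(t,x,y)$ be its
transition density when it is killed on leaving a bounded open set
$D$. Suppose that the killed semigroup and its adjoint have positive
principal eigenfunctions $\phi_0$ and $\psi_0$. The semigroup is
called intrinsically ultracontractive if, for each $t>0$, the ratio
$p^D(t,x,y)/(\phi_0(x)\psi_0(y))$ is bounded on $D\times D$.

This property goes back to Davies and Simon \cite{DS} in the
symmetric case, and to Kim and Song \cite{KS1} in the non-symmetric
case. It was established for symmetric stable processes by Chen and
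Song \cite{CS} in smooth domains and by Kulczycki \cite{Ku} in all
bounded open sets. Grzywny \cite{G} treated more general symmetric
L\'evy processes. Kim and Song \cite[Theorem 3.11]{KS2} proved it,
with a matching lower bound, for non-symmetric L\'evy processes in
two situations, which are recalled in Remark \ref{r:KS}. One of them
requires $D$ to be $\kappa$-fat. Chen and Wang \cite{CW} removed that
requirement, and assumed of the L\'evy measure only that its support
contains a ball centered at the origin.

The proofs in \cite{G, KS2} and the proof of \cite[Theorem 1.1]{CW}
adapt the method of \cite{Ku}. In this method the Ikeda--Watanabe
formula is used to compare the probability of entering a compact set
with a mean exit time. The path is then cut at an infinite sequence
of entrance and exit times, which is shown to exhaust the lifetime,
and the estimates are summed by the strong Markov property. This
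bounds the mean exit time from $D$ by a multiple of $\phi_0$, which
gives the upper bound on $p^D$. The lower bound is deduced from the
upper bound by a separate argument.

In this paper we replace all of this by one observation. If $\LL$ is
the generator of $X$, there are a nonnegative $f\in C_c^\infty(D)$
and a constant $\beta$ such that
\begin{equation}\label{e:idea}
\LL f+\beta f\ge 1\quad\mbox{on } D.
\end{equation}
The reason is that jumps make $\LL f$ positive where $f$ vanishes,
while $\beta f$ takes care of the remaining points. Dynkin's formula
turns \eqref{e:idea} into
\begin{equation}\label{e:idea2}
\P_x(\tau_D>t)\le t^{-1}e^{\beta t}\,\E_x[f(X_t);\,t<\tau_D],
\end{equation}
where $\tau_D$ is the exit time from $D$. Both bounds on $p^D$ follow
directly from \eqref{e:idea2}. No Green function, exit distribution
or decomposition of paths is needed, and no lemma of the papers above
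is used.

Several ingredients have precedents. Dynkin's formula is applied to
bump functions in \cite[Lemma 3.1]{BKK}, there to bound exit
probabilities from above. The fact that a nonlocal operator is
positive off the support of a bump is a familiar tool for building
subsolutions; see, for instance, \cite{RS}. Generator inequalities
are used in \cite{CV} to control processes conditioned on survival.
Inequalities of the type \eqref{e:idea2} are known criteria for
intrinsic ultracontractivity (see \cite{KK}), and the splitting of
time into three parts in our last step is the one used for the upper
bound in \cite{KS2}. The contribution here is the derivation of
\eqref{e:idea2} from \eqref{e:idea}, which we have not found in the
literature.

Section 2 states the assumptions and the standard facts that we use.
Section 3 proves the theorem, and deduces the parabolic boundary
Harnack principle and a bound on conditional lifetimes. Section 4
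gives examples that lie outside the assumptions of \cite{KS2}.

Throughout, ``$:=$'' indicates a definition, and functions on $D$ are
extended by zero to $\R^d$.

\section{Non-symmetric L\'evy Processes}

Let $X=(X_t,\P_x)$ be a L\'evy process in $\R^d$, with right
continuous paths and generating triplet $(A,\nu,\gamma)$. Thus
$A=(A_{ij})$ is a symmetric nonnegative definite matrix, $\nu$ is the
L\'evy measure and $\gamma\in\R^d$. The dual process $\wh X$ is the
L\'evy process with triplet $(A,\wh\nu,-\gamma)$, where
$\wh\nu(B):=\nu(-B)$. Objects attached to $\wh X$ carry a hat.

For $f\in C_c^\infty(\R^d)$ the generator of $X$ is
\begin{align*}
\LL f(x)={}&\frac12\sum_{i,j}A_{ij}\partial_i\partial_jf(x)
+\gamma\cdot\nabla f(x)\\
&+\int_{\R^d}\big(f(x+w)-f(x)-w\cdot\nabla f(x)1_{\{|w|\le1\}}\big)
\,\nu(dw),
\end{align*}
and $\LL f$ is bounded and continuous \cite[Theorem 31.5]{Sa}. At a
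zero of a nonnegative $f$, the gradient vanishes and the Hessian is
nonnegative definite. Hence
\begin{equation}\label{e:min}
\LL f(x)\ge\int_{\R^d}f(x+w)\,\nu(dw)
\qquad\mbox{if } f\ge0 \mbox{ and } f(x)=0.
\end{equation}
Dynkin's formula states that, for $f\in C_c^\infty(\R^d)$,
$\beta\in\R$ and every bounded stopping time $T$,
\begin{equation}\label{e:dynkin}
\E_x\big[e^{\beta T}f(X_T)\big]
=f(x)+\E_x\int_0^Te^{\beta s}(\LL f+\beta f)(X_s)\,ds
\end{equation}
(see \cite[Chapter 4, Proposition 1.7 and Lemma 3.2]{EK}, combined
with optional stopping).

Fix a nonempty bounded open set $D\subset\R^d$, and put
$$
\tau_D:=\inf\{t>0:X_t\notin D\},\qquad
P^D_tg(x):=\E_x[g(X_t);\,t<\tau_D].
$$
We make two assumptions.
\begin{description}
\item{(H1)} For every $z\in\partial D$, both $\nu(D-z)$ and
$\wh\nu(D-z)$ are nonzero.
\item{(H2)} For every $t>0$, $P^D_t$ has a density $p^D(t,x,y)$ which
is bounded, continuous and strictly positive on $D\times D$.
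\end{description}

\begin{remark}\label{r:KS}
Theorem 3.11 of \cite{KS2} assumes (H2), listed there as (A2), (A3)
and (A5). It also assumes, in (A1) and (A4), one of the following.
\begin{description}
\item{(a)} Lebesgue measure is absolutely continuous with respect to
$\nu$, with a density that is locally integrable away from $0$.
\item{(b)} The density of the absolutely continuous part of $\nu$ is
bounded below by a positive constant on a ball $B(0,R_0)$, and $D$ is
$\kappa$-fat.
\end{description}
In either case $\nu$ and $\wh\nu$ charge every nonempty open subset
of some ball $B(0,R_0)$. If $z\in\partial D$, then
$(D-z)\cap B(0,R_0)$ is such a subset, so (H1) holds. Neither the
local integrability nor the $\kappa$-fatness is needed for this. The
same argument shows that the assumption $B(0,R_0)\subset\supp\nu$ of
\cite[Theorem 1.1]{CW} implies (H1).
\end{remark}

We close this section with the usual consequences of (H2). The
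adjoint of $P^D_t$ in $L^2(D)$ is
$$
P^*_tg(y):=\int_Dg(x)\,p^D(t,x,y)\,dx.
$$
Hunt's switching identity \cite[Theorem II.5]{Be} says that
\begin{equation}\label{e:hunt}
P^*_tg=\wh P^D_tg\quad\mbox{a.e. on $D$, for every Borel } g\ge0.
\end{equation}
By dominated convergence, $P^D_t$ and $P^*_t$ map $L^2(D)$ into the
bounded continuous functions on $D$. In particular the
Chapman--Kolmogorov equation for $p^D$ holds at every point, since
both sides are continuous in $y$.

The ground states are defined by Jentzsch's theorem
\cite[Theorem V.6.6]{Sc}: if a compact integral operator on $L^2(D)$
has a strictly positive kernel, then its spectral radius is positive
and is a simple eigenvalue, with an a.e.\ positive eigenfunction. The
Hilbert--Schmidt operators $P^D_1$ and $P^*_1$ have the same spectral
radius $e^{\lambda_0}$. Let $\phi_0$ and $\psi_0$ be the
corresponding positive eigenfunctions of norm one. They lie in the
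ranges of $P^D_1$ and $P^*_1$, so we may take them to be bounded,
continuous and strictly positive on $D$. Since $P^D_t$ commutes with
$P^D_1$, it multiplies $\phi_0$ by a constant in $(0,1]$. This
constant is multiplicative in $t$, so it equals $e^{\lambda_0t}$. The
same applies to $\psi_0$, and therefore
\begin{equation}\label{e:eigen}
P^D_t\phi_0=e^{\lambda_0t}\phi_0,\qquad
P^*_t\psi_0=e^{\lambda_0t}\psi_0\qquad\mbox{on } D,\quad t>0.
\end{equation}
Positive eigenfunctions are unique up to a factor, so these are the
functions $\phi_0$ and $\psi_0$ of \cite{KS2}.

\section{Intrinsic Ultracontractivity for Non-symmetric L\'evy
Processes}

Assumptions (H1) and (H2) are in force in this section. We begin with
the test function.

\begin{lemma}\label{l:f}
There exist a nonnegative $f\in C_c^\infty(D)$ and $\beta>0$ such
that
$$
\LL f+\beta f\ge1\quad\mbox{and}\quad
\wh\LL f+\beta f\ge1\qquad\mbox{on } D.
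$$
\end{lemma}

\begin{proof}
Take nonnegative $f_n\in C_c^\infty(D)$ increasing to $1_D$. The
functions
$$
F_n(x):=f_n(x)+\int_{\R^d}f_n(x+w)\,\nu(dw)
$$
are lower semicontinuous by Fatou's lemma. They increase to
$1_D(x)+\nu(D-x)$, which is positive on $\overline D$ by (H1). So the
increasing open sets $\{F_n>0\}$ cover the compact set $\overline D$,
and $F_n>0$ on $\overline D$ for all large $n$. The same holds with
$\wh\nu$ in place of $\nu$. Fix an $n$ that works for both, and put
$f:=f_n$.

Let $x\in\overline D$. If $f(x)=0$, then $\LL f(x)\ge F_n(x)>0$ by
\eqref{e:min}. If $f(x)>0$, then $\LL f(x)+\beta f(x)>0$ for large
$\beta$. So the open sets $\{\LL f+\beta f>0\}$, which increase with
$\beta$, also cover $\overline D$. Thus for all large $\beta$ the
continuous function $\LL f+\beta f$ has a positive minimum on
$\overline D$, and so does $\wh\LL f+\beta f$. Fix such a $\beta$ and
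multiply $f$ by a large constant.
\end{proof}

From now on $f$ and $\beta$ are as in Lemma \ref{l:f}.

\begin{lemma}\label{l:main}
For every $t>0$,
$$
P^D_t1\le t^{-1}e^{\beta t}P^D_tf\quad\mbox{and}\quad
P^*_t1\le t^{-1}e^{\beta t}P^*_tf\qquad\mbox{on } D.
$$
\end{lemma}

\begin{proof}
On $\{\tau_D<\infty\}$ we have $X_{\tau_D}\notin D$ by right
continuity, and so $f(X_{\tau_D})=0$. Hence \eqref{e:dynkin} with
$T=t\wedge\tau_D$ gives, for $x\in D$,
\begin{align*}
e^{\beta t}P^D_tf(x)
&=f(x)+\E_x\int_0^{t\wedge\tau_D}e^{\beta s}(\LL f+\beta f)(X_s)\,ds\\
&\ge\E_x[t\wedge\tau_D]\ \ge\ t\,P^D_t1(x).
\end{align*}
The same computation applies to $\wh X$. By \eqref{e:hunt} it gives
the second inequality a.e., and hence everywhere, because both sides
are continuous.
\end{proof}

By Remark \ref{r:KS}, the next result contains
\cite[Theorem 3.11]{KS2}.

\begin{thm}\label{t:IU}
Assume (H1) and (H2). For every $t>0$ there is a constant $c_t>0$
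such that
\begin{equation}\label{e:IU}
c_t^{-1}\phi_0(x)\psi_0(y)\le p^D(t,x,y)\le c_t\,\phi_0(x)\psi_0(y),
\qquad x,y\in D.
\end{equation}
In particular, $\{P^D_t\}$ and $\{\wh P^D_t\}$ are intrinsically
ultracontractive.
\end{thm}

\begin{proof}
Put $s:=t/3$. The functions $\phi_0$, $\psi_0$ and
$p^D(s,\cdot,\cdot)$ are bounded, continuous and strictly positive,
and $f$ has compact support in $D$. So there are positive constants
$a,b,m_s,M_s$ such that, for $z,w\in D$,
\begin{gather}
af(z)\le\phi_0(z)\le b,\qquad af(z)\le\psi_0(z)\le b,\label{e:1}\\
m_sf(z)f(w)\le p^D(s,z,w)\le M_s.\label{e:2}
\end{gather}
Apply $P^D_s$ to the first part of \eqref{e:1}. By \eqref{e:eigen}
and Lemma \ref{l:main},
$$
a\,P^D_sf\ \le\ e^{\lambda_0s}\phi_0\ \le\ b\,P^D_s1
\ \le\ b\,s^{-1}e^{\beta s}P^D_sf.
$$
Thus $P^D_sf$ and $P^D_s1$ are both bounded above and below by
positive multiples of $\phi_0$. In the same way, $P^*_sf$ and
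$P^*_s1$ are bounded above and below by positive multiples of
$\psi_0$. Now insert \eqref{e:2} as the middle factor in
$$
p^D(t,x,y)=\int_D\int_Dp^D(s,x,z)\,p^D(s,z,w)\,p^D(s,w,y)\,dz\,dw.
$$
This gives
$$
m_s\,P^D_sf(x)\,P^*_sf(y)\ \le\ p^D(t,x,y)\ \le\
M_s\,P^D_s1(x)\,P^*_s1(y),
$$
and \eqref{e:IU} follows.
\end{proof}

\begin{remark}
The constants $a$, $b$ and $\beta$ do not depend on $t$. For $t\le1$
the proof therefore gives the upper bound in \eqref{e:IU} with the
constant $Ct^{-2}\|p^D(t/3,\cdot,\cdot)\|_\infty$, where $C$ is
independent of $t$. The factor $t^{-2}$ is the same as in
\cite[Theorem 1.1]{CW}.
\end{remark}

We include the short deductions of two standard consequences of
\eqref{e:IU} (compare \cite[Section 3]{KS2}). The first is the
parabolic boundary Harnack principle. For the second, let
$h:D\to(0,\infty)$ be a Borel function with $P^D_th\le h$ for all
$t>0$. The lifetime $\zeta$ of the $h$-conditioned process has the
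law $\P^h_x(\zeta>t)=P^D_th(x)/h(x)$.

\begin{corollary}
\begin{description}
\item{(1)} If $s,t\ge u>0$ and $v,x,y,z\in D$, then
$$
\frac{p^D(t,x,y)}{p^D(t,x,z)}\ge c_u^{-4}\,
\frac{p^D(s,v,y)}{p^D(s,v,z)},\qquad
\frac{p^D(t,y,x)}{p^D(t,z,x)}\ge c_u^{-4}\,
\frac{p^D(s,y,v)}{p^D(s,z,v)}.
$$
\item{(2)} We have $\lambda_0<0$, and
$\E^h_x[\zeta]\le1+c_1^2/|\lambda_0|$ for all $x\in D$ and all $h$ as
above.
\end{description}
\end{corollary}

\begin{proof}
For $t\ge u$, apply $P^D_{t-u}$ in the variable $x$ to \eqref{e:IU}
at time $u$. By \eqref{e:eigen},
\begin{equation}\label{e:large}
c_u^{-1}\le\frac{p^D(t,x,y)}{e^{\lambda_0(t-u)}\phi_0(x)\psi_0(y)}
\le c_u.
\end{equation}
Using this for each of the four densities in either inequality gives
(1).

By (H1), $\nu\ne0$, so the law of $X_1$ has unbounded support
\cite[Section 24]{Sa}. Hence
$P^D_11\le\P_0(|X_1|\le\diam(D))<1$. Since $\phi_0$ is bounded,
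\eqref{e:eigen} forces $\lambda_0<0$. For $t\ge1$, \eqref{e:large}
with $u=1$ gives
$$
P^D_th\le c_1^2e^{\lambda_0(t-1)}P^D_1h\le c_1^2e^{\lambda_0(t-1)}h.
$$
Integrating $\P^h_x(\zeta>t)$ over $t>0$ proves (2).
\end{proof}

\section{Examples}

Theorem \ref{t:IU} applies to all the examples in
\cite[Section 4]{KS2}, by Remark \ref{r:KS}. Here are two further
situations in which (H1) holds, so that \eqref{e:IU} is valid
whenever (H2) is.

\begin{example}
Let $D$ be a bounded connected open set, and suppose that $\supp\nu$
contains a sphere $\{|w|=r\}$ with $0<r<\diam(D)/2$. For
$z\in\partial D$, the set $\{|x-z|:x\in D\}$ is an interval with
infimum $0$ and supremum at least $\diam(D)/2$. So the open set $D-z$
meets the sphere, and both $\nu$ and $\wh\nu$ charge it. Thus (H1)
holds.

Theorem 1.2 of \cite{CW} proves intrinsic ultracontractivity in a
bounded domain when $\supp\nu$ contains arbitrarily small annuli
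centered at $0$. It assumes in addition that $X$ is symmetric, that
all powers of $|\log{\rm dist}(\cdot,\partial D)|$ are integrable on
$D$, and that the characteristic exponent satisfies an integral
condition. Theorem \ref{t:IU} shows that these three assumptions can
be dropped.
\end{example}

\begin{example}
Suppose that $\nu$ charges every truncated open cone with vertex $0$,
and that each $z\in\partial D$ is the vertex of a truncated open cone
contained in $D$. Then $D-z$ and $z-D$ both contain such a cone with
vertex $0$, so (H1) holds. No uniformity in $z$ is required.
Symmetric processes in Lipschitz domains are treated in the arXiv
version of \cite{G} under a uniform condition of this kind.
\end{example}

Finally, (H1) is exactly the condition under which Lemma \ref{l:f}
holds. Indeed, any $f$ as in that lemma vanishes near each
$z\in\partial D$, so by continuity
$$
1\le\LL f(z)=\int_{\R^d}f(z+w)\,\nu(dw)\le\|f\|_\infty\,\nu(D-z),
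$$
and likewise for $\wh\nu$. It is not necessary for intrinsic
ultracontractivity itself, as Brownian motion in a ball shows.

\end{document}
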